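# The spectrum of continuous state branching with immigration semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study subcritical ergodic continuous state branching with immigration (CBI) semigroups on the spaces $L^p$, $1<p<\infty$, of their invariant measure. In the strong Feller case we determine the spectrum of the generator completely. It consists of the points $0,-m,-2m,\dots$ and the half-plane $\Re z\le -m\alpha/p$, where $m$ is the mean decay rate and $\alpha\in[0,\infty]$ is a tail index of the invariant measure. No analyticity, diffusion component or regular variation is assumed. With or without the strong Feller property, we obtain the exact essential spectral radius, the exact spectral gap and the time after which the semigroup is compact. For the class studied by Chazal, Loeffen and Patie, we show that the co-eigenfunctions lie in every $L^p$, that the spectral expansion converges on the whole space for large times, and that the semigroup is hypercontractive. The shape of the spectrum persists for multi-type CBI and Lévy-driven Ornstein–Uhlenbeck semigroups, and for the latter we characterize compactness.

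## 1. Introduction and main results

The purpose of this paper is to find the spectrum of the non-local operator

$$
\mathbf Af(x)=\sigma^2xf''(x)+(b-mx)f'(x)+x\int_0^\infty\big(f(x+r)-f(x)-rf'(x)\big)\Pi(dr)+\int_0^\infty\big(f(x+r)-f(x)\big)\mu(dr),
$$

which generates a CBI semigroup $P=(P_t)_{t\ge0}$ on $[0,\infty)$, see [8, 11]. The natural spaces are those of the invariant measure $\mathcal V$. Apart from the diffusion case, $\mathbf A$ is not self-adjoint in $L^2(\mathcal V)$ [7], so there is no spectral theorem to rely on. Three lines of work bear on the problem.

The first is based on explicit expansions. Ogura [16] expanded the transition kernel under Grey's condition and for analytic mechanisms. Chazal, Loeffen and Patie [2] refined this expansion, derived smoothness properties from it, and showed that the numbers $e^{-nmt}$ are eigenvalues of $P_t$ in $L^2(\mathcal V)$. They left open the description of the full spectrum [2, Remark 1.13] and the square integrability of the co-eigenfunctions [2, Remark 5.5]. Their expansion is established for functions that obey a growth condition.

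The second concerns functional inequalities and ergodicity. Stannat [20] proved Poincaré inequalities for a class of CBI processes, and Handa [7] studied the sector condition. Exponential ergodicity in total variation was obtained in [12, 2, 5], among others. These results do not locate the spectrum.

The third deals with Ornstein–Uhlenbeck (OU) semigroups, which include the CBI semigroups with $\sigma=0$ and $\Pi=0$. Metafune, Pallara and Priola [13] computed the spectrum in the Gaussian case. For Lévy noise with all moments and a non-degenerate Gaussian part, Sarkar [18] determined the point spectrum. He also gave necessary conditions and sufficient conditions for compactness, and asked for a criterion in terms of the invariant law.

Our approach uses no expansion and rests on two estimates. The first says that high-order differences of $P_tf$ decay at a high exponential rate. It yields a Liouville theorem, and also identifies the resolvent up to a polynomial. The second bounds the probability that the stationary process was high in the past, given its present position. It comes from the fact that the time-reversed process cannot jump upwards.

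Some of the tools have earlier sources. Decay of derivatives is used in [13] to show that eigenfunctions are polynomials. The control of the essential spectrum by tail norms follows Wu [21]. The Poisson correspondence between continuous and discrete branching appears in [3, 14].

We now fix the setting. The branching and immigration mechanisms are

$$
\psi(u)=\sigma^2u^2+mu+\int_0^\infty(e^{-ur}-1+ur)\Pi(dr),\qquad \phi(u)=bu+\int_0^\infty(1-e^{-ur})\mu(dr),
$$

where $\sigma,b\ge0$ and

$$
m>0,\qquad \int_0^\infty (r\wedge r^2)\,\Pi(dr)<\infty,\qquad \int_0^\infty\log(1+r)\,\mu(dr)<\infty. \tag{1.1}
$$

Writing $e_\lambda(x)=e^{-\lambda x}$, the semigroup is determined by

$$
P_te_\lambda(x)=e^{-xv_t(\lambda)-\Phi_t(\lambda)},\qquad \partial_tv_t=-\psi(v_t),\quad v_0(\lambda)=\lambda,\qquad \Phi_t(\lambda)=\int_0^t\phi(v_s(\lambda))\,ds. \tag{1.2}
$$

For a subcritical mechanism, the logarithmic moment in (1.1) is necessary and sufficient for the existence of an invariant probability measure $\mathcal V$, see [9, 11]. This measure satisfies

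$$
\mathcal Ve_\lambda=e^{-\Phi(\lambda)},\qquad \Phi(\lambda)=\int_0^\lambda\frac{\phi(u)}{\psi(u)}\,du,\qquad \Phi_t=\Phi-\Phi\circ v_t .
$$

*In dimension one, our only standing assumptions are (1.1) and that $\mathcal V$ is not a point mass.*

Two numbers govern the spectrum. The first describes the behavior at infinity. With $T(y)=\mathcal V((y,\infty))$, set

$$
\Theta(c)=\limsup_{y\to\infty}\frac{T(cy)}{T(y)},\quad c>1,\qquad\qquad \alpha=\lim_{c\to\infty}\frac{-\log\Theta(c)}{\log c}\in[0,\infty].
$$

The limit exists because $\Theta$ is non-increasing and submultiplicative. Up to sign, $\alpha$ is a Matuszewska index of $T$, see [1]. Submultiplicativity also gives

$$
\Theta(c)\ge c^{-\alpha}\ \text{ for all } c>1,\qquad T(y)=O(y^{-\alpha'})\ \text{ for all }\alpha'<\alpha. \tag{1.3}
$$

If $T$ is regularly varying with index $-a$, then $\alpha=a$.

The second number describes the behavior at the bottom of the support. Recall Grey's condition

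$$
\int^\infty\frac{du}{\psi(u)}<\infty. \tag{G}
$$

Let $\mathsf d=\lim_{u\to\infty}\psi(u)/u\in[m,\infty]$, and set

$$
\beta=\infty\ \text{ if (G) holds},\qquad \beta=\lim_{u\to\infty}\Big(\phi(u)-\frac b{\mathsf d}\,\psi(u)\Big)\in(0,\infty]\ \text{ otherwise}.
$$

Thus $\beta<\infty$ only when (G) fails and, after a translation, the immigration is compound Poisson with rate $\beta$. Lemma 2.2 shows that $\beta=\infty$ if and only if $P$ is strong Feller on the support of $\mathcal V$.

Fix $1<p<\infty$ and let $p'=p/(p-1)$. The semigroup extends to a strongly continuous contraction semigroup on the complex space $L^p=L^p(\mathcal V)$, with generator $\mathbf A_p$. We write $\mathrm{Sp}$ for the spectrum, $r_e$ for the essential spectral radius, and $\mathbb N=\{0,1,\dots\}$.

**Theorem 1.1.** *Let $t>0$ and $\omega_p=\min\{m\alpha/p,\ \beta/p'\}$.*

1. *We have $r_e(P_t)=e^{-\omega_pt}$.*

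2. *If $\beta=\infty$, and in particular under (G), then*
$$
\mathrm{Sp}(\mathbf A_p)=\{-nm;\ n\in\mathbb N\}\cup\{z;\ \Re z\le -m\alpha/p\},
$$
$$
\mathrm{Sp}(P_t)=\{e^{-nmt};\ n\in\mathbb N\}\cup\{\zeta;\ |\zeta|\le e^{-m\alpha t/p}\}.
$$
*When $\alpha=\infty$, the half-plane is empty and the disc is $\{0\}$. If $\beta<\infty$, these identities hold in the regions $\Re z>-\beta/p'$ and $|\zeta|>e^{-\beta t/p'}$ respectively.*

3. *For every $\beta$, the eigenvalues in these two regions are exactly the numbers $-nm$, respectively $e^{-nmt}$, for which $\int y^{np}\,\mathcal V(dy)<\infty$. Each is algebraically simple, and its eigenfunction is a polynomial of degree $n$.*

**Corollary 1.2.**

1. *The spectral gap in $L^p$ is*
$$
\lim_{t\to\infty}-\frac1t\log\|P_t-\mathcal V\|_{L^p\to L^p}=\min\Big\{m,\ \frac{m\alpha}p,\ \frac\beta{p'}\Big\}.
$$
*It is positive if and only if $\Theta(c)<1$ for some $c>1$.*

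2. *If $\beta<\infty$, no $P_t$ is compact. If $\beta=\infty$, let $t_*=m^{-1}\log\inf\{c>1;\ \Theta(c)=0\}\in[0,\infty]$. Then $P_t$ is compact for $t>t_*$ and is not compact for $t<t_*$.*

**Remark 1.3.** Moments do not decide these questions. Example 8.2 gives a CBI semigroup that is exponentially ergodic in total variation, whose invariant measure has all moments, and whose spectrum is the closed unit disc in every $L^p$. Geometrically ergodic chains without an $L^2$ gap are known in other contexts [10]. Note also that if $\beta=\infty$ and $\alpha<\infty$, then $P$ is not analytic on $L^2$, so the sector condition studied in [7] fails.

**Remark 1.4.** We do not treat the critical case $m=0$, and we do not split the half-plane into continuous and residual spectrum. When $\beta<\infty$, we do not describe the spectrum in $\Re z\le-\beta/p'$.

We next turn to the setting of [2], where (G) holds and $\psi,\phi$ are holomorphic near $0$. Let $A(\lambda)=\exp(-m\int_\lambda^\infty du/\psi(u))$, and let $B$ be its inverse. The polynomials $\mathcal L_n$ and the signed measures $\mathcal V_n$ of [2] are characterized by

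$$
\sum_{n\ge0}\mathcal L_n(x)z^n=G_x(z)=e^{\Phi(B(z))-xB(z)},\qquad \mathcal V_ne_\lambda=e^{-\Phi(\lambda)}A(\lambda)^n. \tag{1.4}
$$

**Theorem 1.5.** *Assume that (G) holds and that $\psi,\phi$ are holomorphic near $0$. Then $\alpha=\beta=\infty$, so the spectrum of $\mathbf A_p$ consists of the simple eigenvalues $-nm$, $n\in\mathbb N$. Moreover, for all $p,q\in(1,\infty)$ there are finite constants $C$ and $t_{p,q}$ such that the following hold.*

1. *$\mathcal V_n$ has a density $h_n$ with respect to $\mathcal V$, and $\|h_n\|_{p'}+\|\mathcal L_n\|_q\le C^{n+1}$.*

2. *For $t>t_{p,q}$ and every $f\in L^p$,*
$$
P_tf=\sum_{n\ge0}e^{-nmt}\,\mathcal V(h_nf)\,\mathcal L_n .
$$
*The series converges absolutely in the norm of operators from $L^p$ to $L^q$. In particular, $P_t$ is of trace class on $L^2$ for large $t$.*

3. *For $t>t_{p,q}$, we have $\|P_t\|_{L^p\to L^q}=1$.*

The restriction to large times cannot be removed. In Example 8.2, a semigroup of this class is not even compact for small $t$.

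Our last result concerns two families in dimension $d$. Both have the form $P_t(x,\cdot)=Q_t(x,\cdot)*\mathcal I_t$, where $Q_t(x,\cdot)$ has mean $e^{t\mathbf B}x$. We assume that the eigenvalues $\lambda_1,\dots,\lambda_d$ of the matrix $\mathbf B$ have negative real parts.

- For *multi-type CBI semigroups*, the state space is $D=[0,\infty)^d$ and $Q$ is a branching semigroup with finite means.
- For *Lévy-driven OU semigroups*, $D=\mathbb R^d$ and $Q_t(x,\cdot)=\delta_{e^{t\mathbf B}x}$.

We make the following assumption.

**(H)** Every $\mathcal I_t$, $t>0$, is absolutely continuous, and $P$ has an invariant probability measure $\mathcal V$ whose density is locally bounded away from zero in the interior of $D$.

For instance, (H) holds for ergodic OU semigroups with a non-degenerate Gaussian part, or with rotationally invariant stable noise. We write $\mathbb B(y,r)$ for the open ball.

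**Theorem 1.6.** *Let $P$ belong to one of these families and satisfy (H). Let $1<p<\infty$.*

1. *For $t>0$, the spectrum of $P_t$ in $L^p(\mathcal V)$ is the union of the disc $\{|\zeta|\le r_e(P_t)\}$ and a set of eigenvalues. Every non-zero eigenvalue has the form $e^{t\sum_in_i\lambda_i}$ with $n\in\mathbb N^d$, and its generalized eigenfunctions are polynomials. If $\mathcal V$ has all moments, all these numbers are eigenvalues.*

2. *In the OU case, assume also that each $\mathcal I_t$, $t>0$, has full support. Then $P_t$ is compact for all $t>0$ if and only if*
$$
\lim_{|y|\to\infty}\frac{\mathcal V\big(e^{-t\mathbf B}\,\mathbb B(y,R)\big)}{\mathcal V\big(\mathbb B(y,r)\big)}=0\qquad\text{for all } t,r,R>0. \tag{1.5}
$$

Under these hypotheses, part 2 answers the question raised in [18].

The paper is organized as follows. Section 2 collects preliminary results. Section 3 proves the Liouville theorem and identifies the eigenfunctions. Section 4 estimates the essential norm of $P_t$, and Section 5 shows that the half-plane lies in the spectrum. The one-dimensional results are proved in Section 6 and Theorem 1.6 in Section 7. Section 8 contains examples.

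## 2. Preliminary results

### 2.1. A reduction and some notation

Suppose that $\mathsf d<\infty$, and let $y_0=b/\mathsf d$. Then $\psi(u)=\mathsf du-\int(1-e^{-ur})\Pi(dr)$. Hence $\phi-y_0\psi$ is a driftless immigration mechanism with Lévy measure $\mu+y_0\Pi$.

Since $\lambda-v_t(\lambda)=\int_0^t\psi(v_s(\lambda))ds$, formula (1.2) shows that the process started in $[y_0,\infty)$ and translated by $-y_0$ is a CBI process with mechanisms $(\psi,\phi-y_0\psi)$. This translation changes none of $\alpha$, $\beta$, $t_*$, the finiteness of moments or the degrees of polynomials. **We therefore assume from now on that $b/\mathsf d=0$.** When (G) fails, we then have $\beta=\phi(\infty)$, which is positive because $\mathcal V$ is not a point mass.

Let $X$ denote the CBI process, $Q$ the semigroup with mechanisms $(\psi,0)$, and $\mathcal I_t=P_t(0,\cdot)$. For a finite signed measure $\eta$, let $\|\eta\|$ be its total variation norm, and let $\eta Q_t=\int\eta(dx)Q_t(x,\cdot)$. From (1.2),

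$$
P_t(x,\cdot)=Q_t(x,\cdot)*\mathcal I_t,\qquad \mathcal I_{t+s}=\mathcal I_t*(\mathcal I_sQ_t),\qquad \mathcal V=\mathcal I_t*(\mathcal VQ_t), \tag{2.1}
$$

$$
(\eta*\eta')Q_t=(\eta Q_t)*(\eta'Q_t),\qquad \|\eta Q_t\|\le\|\eta\|. \tag{2.2}
$$

The law $Q_t(x,\cdot)$ has mean $xe^{-mt}$. As $Y\to\infty$, we have $Yv_t(\lambda/Y)\to\lambda e^{-mt}$ and $\Phi_t(\lambda/Y)\to0$. This gives a law of large numbers: for bounded continuous $F$,

$$
\lim_{Y\to\infty}P_t[F(\cdot/Y)](Yx)=F(e^{-mt}x),\quad\text{locally uniformly in } x. \tag{2.3}
$$

In particular, $X_t/x\to e^{-mt}$ in $\mathbb P_x$-probability as $x\to\infty$.

If (G) fails, then $v_t(\infty)=\infty$. If (G) holds, then $\bar v_t=v_t(\infty)$ is finite for $t>0$, and $Q_t(x,\cdot)$ is compound Poisson with rate $x\bar v_t$ and a jump law $\ell_t$ that does not depend on $x$. Since $\psi(u)\ge mu$, we then have

$$
\|Q_t(x,\cdot)-\delta_0\|\le2x\bar v_t,\qquad \bar v_t\le\bar v_1e^{-m(t-1)}\quad\text{for } t\ge1. \tag{2.4}
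$$

### 2.2. The invariant measure and the strong Feller property

**Lemma 2.1.** *The laws $\mathcal V$ and $\mathcal I_t$ are absolutely continuous on $(0,\infty)$. The density of $\mathcal V$ is bounded away from zero on compact subsets of $(0,\infty)$. If (G) fails, then $\mathcal I_t(\{0\})=e^{-\beta t}$ and $\Phi(\infty)=\infty$.*

*Proof.* By Keller-Ressel and Mijatović [9, Theorem 3.1 and Proposition 4.3], $\mathcal V$ is infinitely divisible, with drift $b/\mathsf d=0$ and a Lévy density that is positive on some interval $(0,\delta)$. By (2.1), $\mathcal I_t$ is also driftless, and its Lévy measure is dominated by that of $\mathcal V$. A driftless law with an absolutely continuous Lévy measure is absolutely continuous away from $0$. This is clear in the compound Poisson case and follows from [19, Theorem 27.7] otherwise.

Let $g$ be the minimum of $\mathbb I_{(0,\delta)}$ and the Lévy density of $\mathcal V$. Write $\mathcal V=\mathcal V'*\mathcal V''$, where $\mathcal V'$ is compound Poisson with Lévy density $g$. For $n\ge2$, the law $\mathcal V'$ dominates $e^{-\delta}g^{*n}(y)\,dy/n!$, and $g^{*n}$ is continuous and positive on $(0,n\delta)$. The driftless law $\mathcal V''$ charges every neighborhood of $0$. The lower bound follows.

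Finally, if (G) fails, monotone convergence gives $\Phi_t(\infty)=\beta t$. Moreover, $\Phi\ge\Phi_t$ for every $t$. ∎

**Lemma 2.2.** *For $t>0$ we have $P_t=P_t'+P_t''$, where both kernels are non-negative, $x\mapsto P'_t(x,\cdot)$ is uniformly continuous in total variation, and $P_t''(x,\cdot)$ has mass $e^{-\beta t}$. The semigroup is strong Feller if and only if $\beta=\infty$.*

*Proof.* Under (G), take $P''_t=0$ and use (2.4). Otherwise, take $P_t''=e^{-\beta t}Q_t$. Then $P'_t(x,\cdot)=Q_t(x,\cdot)*\rho$ for an integrable density $\rho$, and

$$
\|P_t'(x+h,\cdot)-P_t'(x,\cdot)\|\le\|(Q_t(h,\cdot)-\delta_0)*\rho\|\to0\quad\text{as } h\downarrow0.
$$

If $\beta<\infty$, then $P_t\mathbb I_{\{0\}}=e^{-\beta t}\mathbb I_{\{0\}}$ is discontinuous. ∎

### 2.3. Facts from operator theory

We use the Riesz–Thorin theorem in the form

$$
\|S\|_{L^p\to L^p}\le\|S\|_{L^1\to L^1}^{1/p}\,\|S\|_{L^\infty\to L^\infty}^{1/p'}, \tag{2.5}
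$$

where the source and target measures may differ. A non-negative kernel dominated by $P_t$ has norm at most $1$ on $L^1(\mathcal V)$.

Let $\|S\|_e$ be the distance from $S$ to the compact operators, so that $r_e(S)=\lim\|S^n\|_e^{1/n}$. We have $\|S\|_e\ge\limsup\|Sf_n\|_p$ whenever $\|f_n\|_p=1$ and $f_n\to0$ weakly. Unit vectors with $\|f_n\|_1\to0$ are weakly null.

The spectrum of $S$ in $|\zeta|>r_e(S)$ consists of isolated eigenvalues of finite algebraic multiplicity. We also have the spectral inclusion $e^{t\,\mathrm{Sp}(\mathbf A_p)}\subset\mathrm{Sp}(P_t)$. See [4, Chapter IV] for both facts.

### 2.4. A discrete approximation

For $c>0$, let $N=N^c$ be the Markov chain on $\mathbb N$ that jumps from $n$ to $n-1$ at rate $n\psi(c)/c$, and from $n$ to $n+j$, $j\ge1$, at rate $na_j+b_j$. The non-negative numbers $a_j,b_j$ are defined by

$$
\frac{\psi(c(1-s))}c=\frac{\psi(c)}c-\psi'(c)s+\sum_{j\ge1}a_js^{j+1},\qquad \phi(c(1-s))=\phi(c)-\sum_{j\ge1}b_js^j .
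$$

This is an irreducible, non-explosive, subcritical Markov branching process with immigration. Its backward equation gives, for $0\le\lambda\le c$,

$$
\mathbb E_n\big[(1-\lambda/c)^{N_t}\big]=(1-v_t(\lambda)/c)^n\,e^{-\Phi_t(\lambda)}. \tag{2.6}
$$

Hence its invariant law is the Poisson mixture

$$
\pi^c(n)=\int e^{-cx}\frac{(cx)^n}{n!}\,\mathcal V(dx).
$$

In the stationary regime, (2.6) yields

$$
\mathbb E\big[(1-\lambda'/c)^{N_0}(1-\lambda/c)^{N_t}\big]=\exp\big\{-\Phi\big(\lambda'+v_t(\lambda)-\lambda'v_t(\lambda)/c\big)-\Phi_t(\lambda)\big\}.
$$

Therefore, when both processes are stationary,

$$
(N_0/c,\,N_t/c)\Longrightarrow(X_0,X_t)\quad\text{as } c\to\infty. \tag{2.7}
$$

## 3. Eigenfunctions and a Liouville theorem

Write $\Delta_hf(x)=f(x+h)-f(x)$. For bounded Borel $f$, the branching property gives

$$
\Delta_h^kP_sf(x)=\int f\,d\big[(Q_s(h,\cdot)-\delta_0)^{*k}*Q_s(x,\cdot)*\mathcal I_s\big]. \tag{3.1}
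$$

**Lemma 3.1.** *Let $h>0$, $k\ge1$ and $s\ge0$.*

1. *If $f\in C_c^\infty$, then $\sup|\Delta_h^kP_sf|\le h^ke^{-kms}\|f^{(k)}\|_\infty$.*

2. *Let $0<\gamma<\min\{\beta,km\}$, and let $J\subset(0,\infty)$ be a compact interval. There is a constant $C$, independent of $s$, such that for all $f\in L^p$,*
$$
\|\Delta_h^kP_sf\|_{L^p(J,dx)}\le Ce^{-\gamma s/p'}\|f\|_p .
$$

*Proof.* Convolution with $Q_s(h,\cdot)-\delta_0$ maps a function $g$ to a function whose $L^1(dx)$ or uniform norm is at most $he^{-ms}$ times the same norm of $g'$. Together with (3.1), this proves part 1.

For part 2, we first show that

$$
\big\|(Q_s(h,\cdot)-\delta_0)^{*k}*\mathcal I_s\big\|\le Ce^{-\gamma s}. \tag{3.2}
$$

Under (G), this follows from (2.4). Otherwise, choose $\gamma'$ with $\gamma<\gamma'<\min\{\beta,km\}$. By Lemma 2.1, we can write $\mathcal I_1=\rho+\rho'$, where $\rho$ has a density in $C_c^\infty(0,\infty)$ and $\|\rho'\|\le e^{-\gamma'}$. With $n=\lfloor s\rfloor$, (2.1) gives

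$$
\mathcal I_s=\mathcal I_1*(\mathcal I_1Q_1)*\dots*(\mathcal I_1Q_{n-1})*(\mathcal I_{s-n}Q_n).
$$

Substitute $\rho+\rho'$ for $\mathcal I_1$, and group the terms according to the first index $j<n$ at which $\rho$ is chosen. By (2.2),

$$
\big\|(Q_s(h,\cdot)-\delta_0)^{*k}*(\rho Q_j)\big\|\le\big\|(Q_{s-j}(h,\cdot)-\delta_0)^{*k}*\rho\big\|\le h^ke^{-km(s-j)}\|\rho^{(k)}\|_{L^1(dx)} .
$$

The left-hand side of (3.2) is therefore at most

$$
C\sum_{j<n}e^{-\gamma'j}e^{-km(s-j)}+2^ke^{-\gamma'n}\le C'(1+s)e^{-\gamma's}.
$$

This proves (3.2).

By (3.1) and (3.2), the operator $\Delta_h^kP_s$ maps $L^\infty(\mathcal V)$ to $L^\infty(J,dx)$ with norm at most $Ce^{-\gamma s}$. The density of $\mathcal V$ is bounded below on $J+[0,kh]$, so this operator maps $L^1(\mathcal V)$ to $L^1(J,dx)$ with a norm that is bounded in $s$. Now apply (2.5). ∎

**Corollary 3.2.** *Let $0<\gamma<\min\{\beta,km\}$. Suppose that $u=P_{s_j}u_j$, where $s_j\to\infty$ and $e^{-\gamma s_j/p'}\|u_j\|_p\to0$. Then $u$ agrees almost everywhere on $(0,\infty)$ with a polynomial of degree less than $k$.*

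*Proof.* The function $u$ is locally integrable on $(0,\infty)$, and Lemma 3.1 gives $\Delta^k_hu=0$ for every $h>0$. Hence $u^{(k)}=0$ in the sense of distributions. ∎

**Proposition 3.3.** *Part 3 of Theorem 1.1 holds.*

*Proof.* A polynomial of degree $n$ belongs to $L^p$ if and only if $\int y^{np}\mathcal V(dy)<\infty$. In that case, (2.1) shows that the laws $P_t(x,\cdot)$ have $n$ moments. Their cumulants are affine in $x$, and the first one has slope $e^{-mt}$. So $P$ acts on the polynomials of degree at most $n$ as a triangular matrix semigroup with diagonal $(e^{-jmt})_{j\le n}$. This space has a basis of eigenfunctions of degrees $0,\dots,n$.

Conversely, let $(P_t-\zeta)^Lu=0$ with $|\zeta|>e^{-\beta t/p'}$. The orbit of $u$ under $P_t$ spans a finite-dimensional space $E$, on which $\zeta$ is the only eigenvalue. Every element of $E$ can thus be written as $P_{jt}u_j$ with $\|u_j\|_p=O(j^L|\zeta|^{-j})$. Choose $\gamma\in(0,\beta)$ with $e^{-\gamma t/p'}<|\zeta|$, and then $k>\gamma/m$. By Corollary 3.2, all elements of $E$ are polynomials on $(0,\infty)$.

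If $\mathcal V(\{0\})>0$, we must also check the value at $0$. In this case (G) holds and $\mathcal I_t(\{0\})>0$. Write $u=q+c\,\mathbb I_{\{0\}}$, where $q$ is a polynomial. Then

$$
P_tu=P_tq+c\,\mathcal I_t(\{0\})\,e_{\bar v_t}.
$$

This function belongs to $E$, so it is a polynomial on $(0,\infty)$, which forces $c=0$.

Hence $u$ lies in one of the spaces of the first paragraph, where $P_t$ is diagonal with distinct eigenvalues. Generalized eigenfunctions of $\mathbf A_p$ are generalized eigenfunctions of $P_t$, so the claim for $\mathbf A_p$ follows too. ∎

## 4. The essential norm

**Proposition 4.1.** *Let $t>0$.*

1. *For every $c>e^{mt}$, we have $\|P_t\|_e\ge\max\{e^{-\beta t/p'},\ \Theta(c)^{1/p}\}$.*

2. *For every $\theta\in(0,1)$ there is a constant $C_\theta$, independent of $t$, such that, whenever $\theta e^{mt}>1$,*
$$
\|P_t\|_e\le e^{-\beta t/p'}+\big(C_\theta(1+t)\,\Theta(\theta e^{mt})\big)^{1/p}.
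$$

### 4.1. A key lemma

The next estimate is pointwise in the present position, yet it involves only the tail of $\mathcal V$. This is why no regularity of the density is needed.

**Lemma 4.2.** *Let $X$ be stationary and $\vartheta\in(0,1)$. There are constants $C$ and $M_0$ such that, for all $t,y>0$, $M\ge M_0$ and Borel sets $E\subset[0,y)$,*

$$
\mathbb P(X_0>M,\ X_t\in E)\le C(1+t)\,\frac{T(\vartheta M)}{T(y)}\,\mathcal V(E).
$$

*Proof.* Consider the stationary chain $N=N^c$, with $\pi=\pi^c$, and let $L=\lceil cM\rceil$. Its time reversal is a non-explosive Markov chain [15, Theorem 3.7.1], whose upward jumps all have size one. Let $u(i)$ be the probability that the reversed chain, started at $i$, reaches $[L,\infty)$ by time $t$.

On its way the reversed chain must visit every intermediate state. By the strong Markov property, $u$ is therefore non-decreasing. Since $\sum_j\pi(j)u(j)=\mathbb P(\sup_{s\le t}N_s\ge L)$, we get, for $i\le cy$,

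$$
\mathbb P(N_0>cM\mid N_t=i)\le u(i)\le\frac{\mathbb P(\sup_{s\le t}N_s\ge L)}{\pi([cy,\infty))}. \tag{4.1}
$$

To bound the numerator, choose $r_0>0$ with $v_{r_0}(1)\ge(1+\vartheta)/2$. Take $c$ so large that $-\vartheta c\log(1-1/c)\le(1+3\vartheta)/4$. For $n\ge L$ and $r\le r_0$, Markov's inequality and (2.6) with $\lambda=1$ give

$$
\mathbb P_n(N_r\le\vartheta cM)\le(1-1/c)^{-\vartheta cM}e^{-Mv_r(1)}\le e^{-M(1-\vartheta)/4}.
$$

This is at most $1/2$ for $M\ge M_0$. The strong Markov property at the first passage time to $[L,\infty)$ now yields

$$
(t+r_0)\,\pi((\vartheta cM,\infty))=\mathbb E\int_0^{t+r_0}\mathbb I_{\{N_s>\vartheta cM\}}\,ds\ \ge\ \frac{r_0}2\,\mathbb P\Big(\sup_{s\le t}N_s\ge L\Big).
$$

Combining this with (4.1), we obtain, for every continuous $g\ge0$ supported in $[0,y]$,

$$
\mathbb E\big[g(N_t/c);\,N_0>cM\big]\le\frac{2(t+r_0)}{r_0}\,\frac{\pi((\vartheta cM,\infty))}{\pi([cy,\infty))}\,\mathbb E\big[g(N_t/c)\big].
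$$

Let $c\to\infty$, using (2.7) and the fact that $\mathcal V$ has no atom in $(0,\infty)$. The resulting inequality for all such $g$ is the claim. ∎

### 4.2. Proof of the upper bound

We split $P_t$ according to whether the starting point lies in $[0,K]$ or in $(K,\infty)$.

*The bounded part.* Use the decomposition of Lemma 2.2. By (2.5), $\|P_t''\|_{L^p\to L^p}\le e^{-\beta t/p'}$.

Partition $[0,K]$ into intervals of length at most $1/n$. Let $E_n$ be the finite rank operator that averages a function over each interval with respect to $\mathcal V$ and vanishes outside $[0,K]$. The operator $(\mathbb I_{[0,K]}-E_n)P'_t$ has norm at most $2$ on $L^1$. By continuity in total variation, its norm on $L^\infty$ tends to $0$. By (2.5), $\mathbb I_{[0,K]}P_t'$ is thus compact on $L^p$, and

$$
\|P_t\|_e\le e^{-\beta t/p'}+\limsup_{K\to\infty}\|\mathbb I_{(K,\infty)}P_t\|_{L^p\to L^p}. \tag{4.2}
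$$

*The part at infinity.* Let $\vartheta=\theta^{1/3}$ and $a=\vartheta e^{mt}$. Write $\mathbb I_{(K,\infty)}P_t=S_1+S_2$, where

$$
S_1(x,dy)=\mathbb I_{\{x>K,\ x\le ay\}}P_t(x,dy),\qquad S_2(x,dy)=\mathbb I_{\{x>K,\ x>ay\}}P_t(x,dy).
$$

The norm of $S_1$ on $L^1$ is at most $1$. Its norm on $L^\infty$ is at most $\sup_{x>K}\mathbb P_x(X_t\ge x/a)$, which tends to $0$ as $K\to\infty$ by (2.3). So $S_1\to0$ in norm on $L^p$.

The norm of $S_2$ on $L^\infty$ is at most $1$. Its norm on $L^1$ is at most $\varepsilon$ if

$$
\mathbb P(X_0>K\vee aX_t,\ X_t\in E)\le\varepsilon\,\mathcal V(E)\quad\text{for all Borel sets } E.
$$

Fix a large $Y$. On $[0,Y)$, apply Lemma 4.2 with $M=K$ and $y=Y$. On each interval $[\vartheta z,z)$ with $z=Y\vartheta^{-j}$, $j\ge1$, apply it with $M=a\vartheta z$ and $y=z$. We find that we may take

$$
\varepsilon=C(1+t)\max\Big\{\frac{T(\vartheta K)}{T(Y)},\ \sup_{z\ge Y}\frac{T(\theta e^{mt}z)}{T(z)}\Big\}.
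$$

Apply (2.5), let $K\to\infty$, and then let $Y\to\infty$. With (4.2), this proves part 2. ∎

### 4.3. Proof of the lower bounds

The unit vectors $f_y=T(y)^{-1/p}\mathbb I_{(y,\infty)}$ are weakly null as $y\to\infty$. If $c>e^{mt}$, then (2.3) gives $\inf_{x>cy}\mathbb P_x(X_t>y)\to1$. Hence

$$
\|P_tf_y\|_p^p\ge(1-o(1))\,\frac{T(cy)}{T(y)},
$$

and $\|P_t\|_e^p\ge\Theta(c)$.

Now assume that $\beta<\infty$. As $\lambda\to\infty$, we have $\Phi(\lambda)\to\infty$, $v_t(\lambda)\to\infty$, $\Phi_t(\lambda)\to\beta t$ and

$$
\Phi(p\lambda)-\Phi(\lambda)\to\frac{\beta\log p}{\mathsf d}<\infty.
$$

Since $\|e_\lambda\|_p=e^{-\Phi(p\lambda)/p}$, it follows that $\|e_\lambda\|_1/\|e_\lambda\|_p\to0$. So the unit vectors $e_\lambda/\|e_\lambda\|_p$ are weakly null. The same limits show that $\Phi(p\lambda)-\Phi(pv_t(\lambda))\to\beta t$. Therefore

$$
\frac{\|P_te_\lambda\|_p}{\|e_\lambda\|_p}=\exp\Big\{-\Phi_t(\lambda)+\frac{\Phi(p\lambda)-\Phi(pv_t(\lambda))}p\Big\}\longrightarrow e^{-\beta t/p'}.
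$$

This completes the proof of Proposition 4.1. ∎

## 5. The half-plane

**Proposition 5.1.** *Let $w\in\mathbb C\setminus\mathbb N$ satisfy $\alpha/p<\Re w<\beta/(mp')$. Then $-mw\in\mathrm{Sp}(\mathbf A_p)$.*

*Proof.* Suppose that $R=(-mw-\mathbf A_p)^{-1}$ exists. We show that $R$ sends a bump located far from the origin to a function that behaves like $x^w$ plus a polynomial. We then show that such a function is too large in $L^p$.

*Step 1: the resolvent up to a polynomial.* Choose $\gamma$ with $p'm\Re w<\gamma<\beta$, and an integer $k>\gamma/m$. Then $k>\Re w$. Let $f\in C_c^\infty(0,\infty)$ and $u=Rf$. For every $S>0$,

$$
u=\int_0^Se^{mws}P_sf\,ds+e^{mwS}P_Su.
$$

Apply $\Delta_h^k$ and let $S\to\infty$. By Lemma 3.1(2), the last term tends to zero locally in $L^p(dx)$. So $\Delta_h^ku=\int_0^\infty e^{mws}\Delta_h^kP_sf\,ds$.

Divide by $h^k$ and let $h\to0$. Lemma 3.1(1) justifies the passage to the limit and gives, in the sense of distributions on $(0,\infty)$,

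$$
u^{(k)}=\int_0^\infty e^{mws}(P_sf)^{(k)}ds,\qquad \|(P_sf)^{(k)}\|_\infty\le e^{-kms}\|f^{(k)}\|_\infty. \tag{5.1}
$$

In particular, $u$ has a continuous version on $(0,\infty)$, which we use from now on.

*Step 2: rescaling.* Choose $F\in C_c^\infty(1,2)$ with $\int F(r)r^{-w-1}dr=m$. The function

$$
U(x)=\int_0^\infty e^{mws}F(e^{-ms}x)\,ds
$$

is smooth and equals $x^w$ for $x\ge2$. Let $u_y=R[F(\cdot/y)]$. By (5.1), (2.3) and dominated convergence, the $k$-th derivative of $x\mapsto u_y(yx)$ is bounded uniformly in $y$ and converges to $U^{(k)}$ in the sense of distributions. Taylor's formula then provides polynomials $q_y$ of degree less than $k$ such that, as $y\to\infty$,

$$
u_y(yx)=x^w+q_y(x)+o(1),\quad\text{locally uniformly in } x\in[2,\infty). \tag{5.2}
$$

With $T_*(y)=\mathcal V((y,2y])>0$, we also have

$$
\|u_y\|_p^p\le\|R\|^p\|F\|_\infty^p\,T_*(y). \tag{5.3}
$$

*Step 3: choice of scales.* Fix $\alpha'$ with $\alpha<\alpha'<p\Re w$, and let $c\ge8$. There is a sequence $y_n\to\infty$ with

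$$
T_*(cy_n)\ge c^{-\alpha'}T_*(y_n). \tag{5.4}
$$

Indeed, otherwise the reverse inequality would hold for all large $y$. Summing it over the points $2^jy$, $j\in\mathbb N$, would give $\Theta(c)\le c^{-\alpha'}$, contrary to (1.3).

*Step 4: a lower bound that is uniform in the polynomial.* Fix a norm $|\cdot|$ on the polynomials of degree less than $k$, and let $\tau=m^{-1}\log2$. Let $\delta$ be the minimum of

$$
\frac1\tau\int_0^\tau|g(e^{-ms}x)|^p\,ds
$$

over $x\in[1,2]$ and over the functions $g(x)=ax^w+q(x)$ with $\max\{|a|,|q|\}=1$. Since $w\notin\mathbb N$, no such $g$ vanishes on an interval. By compactness, $\delta>0$. Note that $\delta$ does not depend on $c$.

Put $Y_n=cy_n$ and $g_n(x)=c^{-w}u_{y_n}(Y_nx)$. By (5.2), $g_n=x^w+\tilde q_n+o(1)$ uniformly on $[1/4,3]$, for some polynomials $\tilde q_n$ of degree less than $k$. Let $\kappa_n=\max\{1,|\tilde q_n|\}$. Along a subsequence, $g_n/\kappa_n$ converges uniformly on $[1/4,3]$ to a function $g$ of the above form.

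Take a continuous function $\chi$ with $\mathbb I_{[1/2,2]}\le\chi\le\mathbb I_{[1/4,3]}$, and set $H_n=\chi\,|g_n/\kappa_n|^p$. Since $\kappa_n\ge1$ and $\mathcal V$ is invariant,

$$
\begin{aligned}
c^{-p\Re w}\|u_{y_n}\|_p^p&\ge\int H_n(x/Y_n)\,\mathcal V(dx)=\frac1\tau\int_0^\tau\mathcal V\big(P_s[H_n(\cdot/Y_n)]\big)\,ds\\
&\ge T_*(Y_n)\inf_{x\in[1,2]}\frac1\tau\int_0^\tau P_s[H_n(\cdot/Y_n)](Y_nx)\,ds .
\end{aligned}
$$

The functions $H_n$ converge uniformly to $\chi|g|^p$. By (2.3), the infimum is therefore at least $\delta-o(1)$. Combining this with (5.3) and (5.4), we obtain

$$
\|R\|^p\|F\|_\infty^p\ge\delta\,c^{\,p\Re w-\alpha'}\qquad\text{for every } c\ge8.
$$

Letting $c\to\infty$ gives a contradiction. ∎

## 6. Proofs of Theorem 1.1, Corollary 1.2 and Theorem 1.5

### 6.1. Proof of Theorem 1.1

Proposition 4.1(1) and (1.3) give $\|P_{nt}\|_e\ge e^{-\omega_pnt}$. Proposition 4.1(2) with $\theta=1/2$, together with the definition of $\alpha$, gives $\limsup\|P_{nt}\|_e^{1/n}\le e^{-\omega_pt}$. This proves part 1. Part 3 is Proposition 3.3.

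By parts 1 and 3, the spectrum of $P_t$ in $|\zeta|>e^{-\omega_pt}$ consists of numbers $e^{-nmt}$. All such numbers in this region occur, because $nm<\omega_p$ implies $np<\alpha$, and then $\int y^{np}\mathcal V(dy)<\infty$ by (1.3).

If $z\in\mathrm{Sp}(\mathbf A_p)$ and $\Re z>-\omega_p$, spectral inclusion shows that $e^{tz}\in\{e^{-nmt};\ n\in\mathbb N\}$ for every $t>0$. So $z$ is real and equals some $-nm$.

Finally, Proposition 5.1 and the closedness of the spectrum show that $\mathrm{Sp}(\mathbf A_p)$ contains the strip $-\beta/p'<\Re z\le-m\alpha/p$. By spectral inclusion, $\mathrm{Sp}(P_t)$ contains the corresponding annulus. When $\beta=\infty$, the point $0$ is an accumulation point of $\mathrm{Sp}(P_t)$ and hence belongs to it. This proves part 2. ∎

### 6.2. Proof of Corollary 1.2

The operator $P_1-\mathcal V$ has essential spectral radius $e^{-\omega_p}$. If $\omega_p>0$, then $1$ is an isolated simple eigenvalue of $P_1$, and subtracting $\mathcal V$ removes it from the spectrum. In all cases, Theorem 1.1 shows that $P_1-\mathcal V$ has spectral radius $\max\{e^{-m},e^{-\omega_p}\}$. Part 1 follows from the spectral radius formula and the fact that $\beta>0$.

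Part 2 follows from Proposition 4.1 and the monotonicity of $\Theta$. ∎

### 6.3. Proof of Theorem 1.5

We use the following facts from [2, formulas for $G_x$ in Section 1, Lemma 3.5 and Proposition 5.1].

- There is $r_0>0$ such that $\Phi$ and $A$ are holomorphic in $|\lambda|<r_0$, and $\int e^{ry}|\mathcal V_n|(dy)<\infty$ for all $r<r_0$ and all $n$. Moreover, $\mathcal V_0=\mathcal V$ and $\mathcal V_nP_s=e^{-nms}\mathcal V_n$.
- The function $B$ is holomorphic near $0$, with $B(0)=0$. The series in (1.4) converges on a disc $|z|<R_0$ that does not depend on $x$.
- For $\lambda>0$, we have $P_te_\lambda(x)=e^{-\Phi(\lambda)}G_x(A(\lambda)e^{-mt})$.

*Step 1: a lower bound for the Poisson mixtures.* For the stationary chain $N^1$, the probability fluxes into and out of $\{0,\dots,n\}$ are equal. Hence

$$
(n+1)\,\psi(1)\,\pi^1(n+1)\ge n\,(\psi'(1)-\psi(1))\,\pi^1(n).
$$

Under (G), $\psi$ is strictly convex, so $\psi'(1)>\psi(1)$. Thus $\pi^1(n)\ge\varrho^{n+1}$ for some $\varrho\in(0,1)$. For $c\le1$, it follows that

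$$
\pi^c(n)\ge c^n\pi^1(n)\ge\varrho\,(\varrho c)^n.
$$

*Step 2: $P_sf$ is a superposition of exponentials.* Take $s$ so large that $c=\bar v_s\le1$, and let $f$ be bounded and Borel. The compound Poisson form of $Q_s$ gives

$$
P_sf(x)=e^{-cx}\sum_{n\ge0}f_n\frac{(cx)^n}{n!},\qquad f_n=\int f\,d(\ell_s^{*n}*\mathcal I_s).
$$

By invariance, $\mathcal V=\sum_n\pi^c(n)\,\ell_s^{*n}*\mathcal I_s$. Jensen's inequality yields $\pi^c(n)|f_n|^p\le\|f\|_p^p$. Hence

$$
c^n|f_n|\le\varrho^{-1/p}\varepsilon^n\|f\|_p,\qquad\text{where }\varepsilon=c^{1/p'}\varrho^{-1/p}.
$$

By Cauchy's formula,

$$
P_sf(x)=\frac1{2\pi i}\oint_{|z|=2\varepsilon}e^{(z-c)x}\sum_{n\ge0}\frac{c^nf_n}{z^{n+1}}\,dz=\int e^{-\lambda x}\,\eta_f(d\lambda).
$$

Here $\eta_f$ is a complex measure on $\{|\lambda|\le c+2\varepsilon\}$ with $\|\eta_f\|\le2\varrho^{-1/p}\|f\|_p$. We fix $s$ so large that $c+2\varepsilon<r_0$.

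*Step 3: the norms.* By Fubini's theorem and analytic continuation of (1.4),

$$
|\mathcal V_nf|=e^{nms}\,|\mathcal V_nP_sf|=e^{nms}\Big|\int e^{-\Phi(\lambda)}A(\lambda)^n\,\eta_f(d\lambda)\Big|\le C^{n+1}\|f\|_p .
$$

So $\mathcal V_n=h_n\mathcal V$ with $\|h_n\|_{p'}\le C^{n+1}$.

Cauchy's estimate on a small circle $|z|=R$ gives $|\mathcal L_n(x)|\le C_RR^{-n}e^{\bar Bx}$, where $\bar B=\max_{|z|=R}|B(z)|$. Choosing $R$ with $q\bar B<r_0$ completes the proof of part 1.

For large $t$, the series in part 2 therefore converges absolutely in operator norm. By (1.4), its value at $e_\lambda$ is $e^{-\Phi(\lambda)}G_x(A(\lambda)e^{-mt})=P_te_\lambda(x)$. The functions $e_\lambda$, $\lambda>0$, span a dense subspace of $L^p$, so part 2 follows. In particular, $P_t$ is compact for large $t$, and Theorem 1.1(1) gives $\alpha=\infty$.

*Step 4: hypercontractivity.* We use Glimm's argument [6]. By part 2, for large $t$ we have $\|P_tf_0\|_4\le\frac12\|f_0\|_2$ whenever $\mathcal Vf_0=0$. Let $f=a+f_0$ be real, with $a=\mathcal Vf$, and put $g=P_tf_0$. Then

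$$
\|a+g\|_4^4\le a^4+8a^2\|g\|_2^2+3\|g\|_4^4\le(a^2+\|f_0\|_2^2)^2=\|f\|_2^4 .
$$

By positivity, $P_t$ is a contraction from $L^2$ to $L^4$ on complex functions as well. Interpolate with the contractions on $L^\infty$ and $L^1$. Then $P_t$ is a contraction from $L^p$ to $L^{2p}$ for $p\ge2$, and from $L^p$ to $L^{\tilde p}$ with $\tilde p'=2p'/3$ for $p\le2$. Finitely many iterations give part 3. ∎

## 7. Proof of Theorem 1.6

In both families, (2.1) and (2.2) hold. For some $m>0$, we also have $\int|y|\,Q_s(h,dy)\le C_he^{-ms}$ for all $h\in D$ and $s\ge0$.

*Step 1: the Liouville theorem.* By (H), we can write $\mathcal I_1=\rho+\rho'$, where $\rho$ has a smooth density with compact support in the interior of $D$ and $\|\rho'\|$ is arbitrarily small. The proof of Lemma 3.1(2) then applies with $\beta=\infty$, with $h\in D$, and with $J$ any compact subset of the interior of $D$.

Consequently, for every $r>0$ there is an integer $k$ with the following property. If $u=P_{jt}u_j$ and $\|u_j\|_p=O(r^{-j})$, then $\Delta_h^ku=0$ for all $h\in D$. Since $D$ is convex with non-empty interior, such a $u$ is a polynomial of degree less than $k$. In particular, the generalized eigenfunctions for non-zero eigenvalues are polynomials.

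*Step 2: the eigenvalues.* Let $u\in L^p$ be a polynomial of degree $n$, with top homogeneous part $u_n$. Fix $h\in D$. Let $Y_1,\dots,Y_n$ have law $Q_t(h,\cdot)$, let $Z$ have law $P_t(x,\cdot)$, and take them all independent. For almost every $x$, the branching property gives

$$
\Delta_h^nP_tu(x)=\mathbb E\big[\Delta_{Y_1}\cdots\Delta_{Y_n}u(Z)\big]=n!\,u_n(e^{t\mathbf B}h),
$$

because $\Delta_{y_1}\cdots\Delta_{y_n}u$ is a constant that is multilinear in $(y_1,\dots,y_n)$.

Thus $P_tu$ is a polynomial of degree $n$ with top part $u_n\circ e^{t\mathbf B}$. On homogeneous polynomials of degree $n$, composition with $e^{t\mathbf B}$ has the eigenvalues $e^{t\sum_in_i\lambda_i}$ with $\sum_in_i=n$. This proves the statements about eigenvalues.

*Step 3: rotation invariance.* Choose a Euclidean norm for which $s\mapsto|e^{s\mathbf B}x|$ is strictly decreasing for $x\neq0$. Define $\tau(x)$ by $|e^{\tau(x)\mathbf B}x|=1$, and set $\tau(0)=0$. Then $\tau$ is continuous away from $0$, tends to $\infty$ at infinity, and satisfies $\tau(e^{s\mathbf B}x)=\tau(x)-s$. We claim that

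$$
e^{\tau(x)\mathbf B}\big(X_t-e^{t\mathbf B}x\big)\to0\quad\text{in }\mathbb P_x\text{-probability as }|x|\to\infty. \tag{7.1}
$$

In the OU case this is clear, since $X_t-e^{t\mathbf B}x$ has law $\mathcal I_t$.

In the CBI case, $X_t$ is the sum of a variable with law $\mathcal I_t$ and of $\sum_iZ^i(x_i)$, where the $Z^i$ are independent subordinators in $[0,\infty)^d$. By the law of large numbers in $L^1$, for every $\epsilon>0$,

$$
\mathbb E\big|Z^i_j(x_i)-x_i(e^{t\mathbf B})_{ji}\big|\le\epsilon\,x_i(e^{t\mathbf B})_{ji}+C_\epsilon .
$$

The matrix $e^{\tau(x)\mathbf B}$ has non-negative entries for large $|x|$ and tends to $0$, while $e^{(\tau(x)+t)\mathbf B}x$ stays bounded. This gives (7.1).

Since $\tau(X_t)-\tau(x)=\tau(e^{\tau(x)\mathbf B}X_t)$, we deduce that $\tau(X_t)-\tau(x)\to-t$ in probability. Let $M_\theta$ denote multiplication by $e^{i\theta\tau}$, and set

$$
S=M_\theta^{-1}P_tM_\theta-e^{-i\theta t}P_t .
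$$

The operator $\mathbb I_{\{|x|>K\}}S$ has norm at most $2$ on $L^1$, and its norm on $L^\infty$ tends to $0$ as $K\to\infty$. By (H), $x\mapsto P_t(x,\cdot)$ is continuous in total variation, so $\mathbb I_{\{|x|\le K\}}P_t$ is compact, as in Section 4.2. Therefore $S$ is compact on $L^p$.

*Step 4: the disc.* Suppose that $\zeta_0\notin\mathrm{Sp}(P_t)$, with $0<r=|\zeta_0|<r_e(P_t)$. After moving $\zeta_0$ slightly, we may assume by Step 2 that no eigenvalue has modulus $r$. For every real $\theta$, the operator

$$
P_t-e^{i\theta t}\zeta_0=e^{i\theta t}\big(M_\theta^{-1}(P_t-\zeta_0)M_\theta-S\big)
$$

is Fredholm of index $0$ and injective, hence invertible. So the circle $|\zeta|=r$ lies in the resolvent set.

Consider the spectral subspace associated with the part of the spectrum in $|\zeta|>r$. Each of its elements has the form $P_{jt}u_j$ with $\|u_j\|_p=O(r^{-j})$. By Step 1, this subspace is finite-dimensional. Hence $r_e(P_t)\le r$, a contradiction. This proves part 1.

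*Step 5: compactness in the OU case.* As $|y|\to\infty$, the normalized indicators of the balls $\mathbb B(y,r)$ are weakly null. Since $\mathcal I_t$ has full support, $P_t\mathbb I_{\mathbb B(y,r)}$ is bounded below on $e^{-t\mathbf B}\mathbb B(y,R)$ by a positive constant that does not depend on $y$. So compactness implies (1.5).

Conversely, assume (1.5). Let $E_r$ be the conditional expectation, under $\mathcal V$, given a grid of cubes $C_j$ with side $r$ and centers $y_j$. Let $P_t^L$ be obtained from $P_t$ by restricting $\mathcal I_t$ to $\mathbb B(0,L)$.

The map $x\mapsto P_t(x,\cdot)$ is uniformly continuous in total variation. By (2.5), $E_rP_t\to P_t$ as $r\to0$ and $P_t^L\to P_t$ as $L\to\infty$, both in operator norm on $L^p$. For $f=\sum_jf_j\mathbb I_{C_j}$, Jensen's inequality gives

$$
\|P_t^Lf\|_p^p\le\sum_j|f_j|^p\,\mathcal V\big(e^{-t\mathbf B}\,\mathbb B(y_j,L+r\sqrt d)\big).
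$$

By (1.5), the $j$-th measure on the right is $o(\mathcal V(C_j))$ as $|y_j|\to\infty$. So $P_t^LE_r$ is a norm limit of finite rank operators. Hence $P_{2t}=\lim P_t^LE_rP_t$ is compact. ∎

## 8. Examples

### 8.1. Stable CIR semigroups

Let $\psi(u)=mu+u^a$ with $1<a<2$, and let $\phi(u)=bu$ with $b>0$. Condition (G) holds, and as $\lambda\downarrow0$,

$$
e^{-\Phi(\lambda)}=1-\frac bm\lambda+\frac b{am^2}\lambda^a+o(\lambda^a).
$$

By [1, Theorem 8.1.6], $T$ is regularly varying with index $-a$. Hence

$$
\mathrm{Sp}(\mathbf A_2)=\{0\}\cup\{z;\ \Re z\le-ma/2\}.
$$

The $L^2$ gap $ma/2$ is strictly smaller than the rate $m$ at which the mean converges. At $a=2$, the half-plane disappears and the Laguerre spectrum is recovered.

### 8.2. Lacunary immigration

Let $\psi(u)=u^2+u$, $b=0$ and $\mu=\sum_jw_j\delta_{r_j}$, where either $w_j=e^{-r_j/4}$ or $w_j=e^{-\sqrt{r_j}}$. Then $\mathcal V$ is the law of $\sum_jY_j$, where the $Y_j$ are independent and driftless, with Lévy densities

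$$
w_j\,\frac{W(y)-W(y-r_j)}y,\qquad W(y)=(1-e^{-y})_+ .
$$

We have $\mathbb EY_j=w_jr_j$ and $\mathbb Ee^{0.9Y_j}<\infty$. Choose $r_1\ge1$ and then $r_j\ge2r_{j-1}$ so large that

$$
\mathbb E\exp\Big(0.9\sum_{i<j}Y_i\Big)\le r_j,\qquad w_jr_j\le w_{j-1}/2.
$$

The second condition gives $\sum_{i>j}\mathbb EY_i\le w_j$.

Considering a single jump shows that $T(2r_j/3)\ge w_j/4$ for large $j$. By subadditivity of $\min\{\cdot,1\}$, for $1\le y\le r_j$,

$$
\mathbb P(Y_j>y)\le\mathbb E\min\{Y_j/y,1\}\le w_j\big(2+\log(r_j/y)\big).
$$

Split the sum into the parts $i<j$, $i=j$ and $i>j$, with thresholds $0.95y$, $y/40$ and $y/40$. This yields

$$
T(y)\le r_je^{-0.85y}+Cw_j\big(1+\log(r_j/y)\big),\qquad 40\le y\le r_j .
$$

If $w_j=e^{-r_j/4}$, the mechanisms are holomorphic near $0$, and Theorem 1.5 applies. Taking $y=r_j/3$ gives $\Theta(2)>0$. So $P_t$ is of trace class on $L^2$ for large $t$, but is not compact for $t<\log2$.

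If $w_j=e^{-\sqrt{r_j}}$, then $\mathcal V$ has all moments, and (2.4) gives $\|P_t(x,\cdot)-\mathcal V\|\le C(1+x)e^{-t}$. Taking $y=2r_j/(3c)$ gives $\Theta(c)\ge C^{-1}(1+\log c)^{-1}$, so $\alpha=0$. The spectrum of $P_t$ is therefore the closed unit disc in every $L^p$, although every $e^{-nt}$ is an eigenvalue.

### 8.3. The gamma OU semigroup

Let $\psi(u)=mu$ and $\phi(u)=\beta u/(1+u)$, with $0<\beta<\infty$. Then $\mathcal V$ is the gamma law with shape parameter $\beta/m$, and $\alpha=\infty$. No $P_t$ is compact, and the $L^2$ gap is $\min\{m,\beta/2\}$. The CIR semigroup with the same invariant law and the same $m$ is compact and has gap $m$. So the invariant measure and $m$ alone do not determine the spectrum, and the parameter $\beta$ is needed.
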